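\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\st}[1]{\xrightarrow{#1}}

\title[Dirichlet Stereohedra for Quarter Cubic Groups]
{On the Number of Facets of Dirichlet Stereohedra for Quarter Cubic Groups:\\ A Computer-Free Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sabariego and Santos proved, with the help of a computer, that 92 is an upper bound for the number of facets of Dirichlet stereohedra of the eight ``quarter'' cubic groups. This was the last step in establishing the same bound for all three-dimensional crystallographic groups.

We give a proof that can be checked by hand. The smallest quarter group has index eight in a reflection group, and the subword property of the Bruhat order reduces the search for Voronoi neighbors to a short list of words of length at most four.
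\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a crystallographic group in $\R^3$ and let $p$ be a point. The Voronoi region $\Vor_{Gp}(p)$ of $p$ in its orbit is called a \emph{Dirichlet stereohedron} for $G$. How many facets it can have is a question that stems from Hilbert's 18th problem; see the survey~\cite{GS}. The following is known:

\begin{itemize}
\item Delone~\cite{Delone} proved the bound $8a+6$, where $a$ is the number of \emph{aspects} of $G$, that is, the order of its point group. In the worst case this is 390.

\item Engel~\cite{Engel} found an example with 38 facets, for the group $I4_132$. An extensive computational study of examples is due to Schmitt~\cite{Schmitt}.

\item Bochi\c{s} and Santos proved the bounds 18 for groups with reflections~\cite{BS1} and 80 for non-cubic groups, with 38 for all but 21 of the latter~\cite{BS2}.

\item Sabariego and Santos~\cite{SS3} proved the bound 25 for the 27 ``full'' cubic groups.
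\end{itemize}

This leaves the eight ``quarter'' cubic groups. The purpose of this paper is to give a simpler proof of the theorem that deals with them.

\begin{theorem}[Sabariego and Santos~\cite{SS4}]
\label{thm:main}
For every quarter cubic group $G$ and every $p\in\R^3$, the polytope $\Vor_{Gp}(p)$ has at most $92$ facets.
\end{theorem}

The proof in~\cite{SS4}, the only one we know of, runs a program that tests $3\,072$ polytopes against lists of up to some 250 rotations, for each of the eight groups and each of four prototiles. Ours needs no computer. It is based on one table with eight rows (Table~\ref{table:states}), and it distinguishes the groups only by the index in them of the smallest one, $Q$. It also covers base points with non-trivial stabilizer, for which~\cite{SS4} relies on a classification by Koch. The cases of the proof are summarized in Table~\ref{table:main}. We do not recover the sharper individual bounds, between 46 and 86, computed in~\cite{SS4} for seven of the groups.

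\begin{table}[htb]
\[
\begin{array}{|c|c|c|c|c|}
\hline
|G:Q| & \text{type } c & \text{type } d & \text{type } g & \text{special base points}\\
\hline
1,2,4 & 92 & 91 & 89 & 70\\
8 & 91 & 88 & 92 & 92\\
\hline
\end{array}
\]
\caption{The bounds, by the type of tetrahedron containing $p$}
\label{table:main}
\end{table}

Together with the results listed above, Theorem~\ref{thm:main} gives:

\begin{theorem}[\cite{SS4}]
Every three-dimensional Dirichlet stereohedron has at most $92$ facets, and at most $38$ unless its group is a quarter group or one of the $21$ exceptional groups of~\cite{BS2}.
\end{theorem}

Several ideas are borrowed. Confining the neighbors of $p$ to an ``influence region'' made of auxiliary tiles is the method of~\cite{BS1,BS2}, and writing this region as a set of products is done in~\cite{SS4}. Our tetrahedra are those used for full groups in~\cite{SS3}. Lemmas~\ref{lemma:rotation} and~\ref{lemma:translation} are variants of lemmas in~\cite{SS3} and~\cite{BS2}, and we reprove them. What we add is the use of the Bruhat order to find influence regions, and the counting that follows.

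\section{Preliminaries and outline}

\subsection{The quarter groups}

We scale the usual unit cell to have side 8. Let $Q$, of type $P2_13$, be generated by the translations in $8\Z^3$ and the maps $(x,y,z)\mapsto(y,z,x)$ and $(x,y,z)\mapsto(x+4,4-y,-z)$. Its non-trivial elements of finite order are triad rotations, with mutually disjoint axes. Its normalizer $N$, of type $Ia\overline3d$, is generated by $Q$, the inversion in the origin and the half-turn
\[
\sigma(x,y,z)=(2-x,\,2-z,\,2-y).
\]
One has $|N:Q|=8$, and the \emph{quarter groups} are, up to similarity, the groups $G$ with $Q\le G\le N$; see~\cite{CDHT}.

\subsection{The auxiliary tessellation}

The planes $x\pm y,\ y\pm z,\ z\pm x\in4\Z$ cut space into congruent tetrahedra, permuted by $N$. Their vertices form the body centered lattice $4\Z^3+\{(0,0,0),(2,2,2)\}$. We give the vertex $(x,y,z)$ the \emph{label} $-(x+y+z)/2$ modulo 4. The base tetrahedron $T$ has vertices
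\[
v_0=(0,0,0),\quad v_1=(2,2,2),\quad v_2=(0,0,4),\quad v_3=(2,-2,2).
\]
For a tetrahedron $Y$, let $Y\cdot i$ be the one across its facet $i$, the facet opposite to the label $i$. In coordinates, the vertex $y_i$ is replaced by $y_{i-1}+y_{i+1}-y_i$. This defines a right action of words in the letters $0,1,2,3$, with relations
\[
ii=e,\qquad 02=20,\qquad 13=31,\qquad iji=jij\ \text{ for } j\equiv i+1 \pmod 4.
\]
These present the affine reflection group $W$ of the tessellation, which is its group of label-preserving symmetries. The length of $w\in W$ is the number of planes separating $Y$ from $Y\cdot w$; see~\cite[Chapter 4]{Hum}.

The generators of $Q$ preserve labels, so $Q\le W$. The inversion and $\sigma$ induce the permutations $(13)$ and $(01)(23)$. Hence $N/Q$ is the dihedral group of the cycle of labels. Its central element $(02)(13)$ is induced by the translations $(\pm4,\pm4,\pm4)$, which therefore lie in $G$ whenever $|G:Q|\ge4$.

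We call the $Q$-orbit of a tetrahedron its \emph{state}. Words act on states.

\begin{lemma}
There are eight states, and the letters act on them as in Table~\ref{table:states}.
\end{lemma}

\begin{table}[htb]
\[
\begin{array}{|c|cccc|}
\hline
 &0&1&2&3\\ \hline
c_0&g_0&g_0&g_2&g_2\\
c_1&g_3&g_1&g_1&g_3\\
d_+&g_1&g_2&g_3&g_0\\
d_-&g_2&g_3&g_0&g_1\\ \hline
\end{array}
\qquad
\begin{array}{|c|cccc|}
\hline
 &0&1&2&3\\ \hline
g_0&c_0&c_0&d_-&d_+\\
g_1&d_+&c_1&c_1&d_-\\
g_2&d_-&d_+&c_0&c_0\\
g_3&c_1&d_-&d_+&c_1\\ \hline
\end{array}
\]
\caption{The eight states. The state of $T$ is $c_0$}
\label{table:states}
\end{table}

\begin{proof}
The lines $v_0v_1$ and $v_2v_3$ are triad axes, so $23$ and $01$ fix the state $c_0$ of $T$. The group $Q$ is transitive on vertices with label 0, with stabilizers of order three. Thus the states are the eight right cosets of $\langle 23\rangle$ in $\langle1,2,3\rangle\cong S_4$. Calling the cosets of $e,1,2,12,13,123,132,1232$ respectively $c_0,g_0,g_2,d_-,d_+,g_1,g_3,c_1$, we get columns 1, 2 and 3. Next, $c_0\cdot0=c_0\cdot1=g_0$, $g_2\cdot0=c_0\cdot02=d_-$ and $d_+\cdot0=c_0\cdot030=c_0\cdot303=g_1$. As $Q$ has no reflections, 0 swaps the two remaining states.
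\end{proof}

The group $N/Q$ acts on the table, preserving the three \emph{types} $c$, $d$ and $g$; this is what ``by symmetry'' refers to. The shift $i\mapsto i+1$ sends $g_i$ to $g_{i+1}$, swaps $c_0$ and $c_1$, and fixes $d_\pm$. The half-turn $\sigma$ swaps $g_1$ with $g_3$ and $d_+$ with $d_-$, and fixes the other states.

\subsection{Outline of the method}

Two points of a discrete set $S$ are \emph{neighbors} if their Voronoi regions share a facet. Equivalently, some sphere passes through both and leaves the rest of $S$ strictly outside. If a crystallographic group acts freely on $S$, neighbors remain neighbors under small equivariant perturbations of $S$.

We shall use the next definition and theorem twice. So, let $H$ be any subgroup of finite index and without reflections in an affine reflection group, and call the $H$-orbits of chambers states. Subwords need not consist of consecutive letters; those that do are called \emph{factors}.

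\begin{definition}
A reduced word $w$ is \emph{minimal} from the state $a$ if no proper subword $u$ has $a\cdot u=a\cdot w$. Let $M(a,b)$ be the set of elements given by minimal words leading from $a$ to $b$, and let
\[
I(a,b)=\bigcup_m M(a,m)\,M(m,b),
\]
where $m$ runs over all states.
\end{definition}

We recall the subword property of the Bruhat order~\cite[Theorem 2.2.2]{BB}: an element is given by a subword of a fixed reduced word for $w$ if and only if it is obtained from $w$ by successive multiplications by reflections, each decreasing the length. In particular, minimality does not depend on the reduced word chosen. Clearly $M(b,a)=M(a,b)^{-1}$, and each factor of a minimal word is minimal from the state where it starts.

\begin{theorem}
\label{thm:influence}
Let $S$ be a finite union of $H$-orbits, with no point on a wall. Let $p,q\in S$ be neighbors, lying in chambers $Y$ and $Y\cdot w$ of states $a$ and $b$. Then $w\in I(a,b)$.
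\end{theorem}

\begin{proof}
There is a point $\xi$ off the walls for which $p$ is a closest point of $Hp$ and $q$ is a closest point of $Hq$. Indeed, a generic point of the common facet will do, unless the facet lies in a wall. In that case $q$ is the mirror image of $p$, so $Hp\ne Hq$. Then $p$ and $q$ are the unique closest points in their orbits, and $\xi$ can be moved off the wall.

Let $X$ be the chamber of $\xi$, and write $Y=X\cdot u$. If $u'$ is a proper subword of a reduced word for $u$, then $Y$ is sent to $X\cdot u'$ by a sequence of reflections, each in a wall that separates the current chamber from $X$. Each of them brings the image of $p$ strictly closer to $\xi$. If $X\cdot u'$ had the same state as $Y$, the final image would lie in $Hp$, a contradiction. So $u$ is minimal. Likewise $q\in X\cdot v$ with $v$ minimal, and $w=u^{-1}v$.
\end{proof}

A chamber contains at most one point of each $H$-orbit. Thus, with $H=Q$, a bound on the number of facets is obtained by adding $|G:Q|$ numbers of the form $|I(a,b)|$. For $|G:Q|\le4$ this settles the types $d$ and $g$. For type $c$ we also need the two lemmas below. For $G=N$ we apply the theorem to a larger group $H$.

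\subsection{Rotations and translations}

\begin{lemma}
\label{lemma:rotation}
Let $S$ be invariant under a rotation $\rho$ that increases the angular coordinate $\theta$ around its axis by $2\pi/3$. Let $p\ne q$ be points of $S$ in the wedge $0<\theta<\pi/3$. If $\rho q$ is a neighbor of $p$ then $\theta(q)<\theta(p)$, and if $\rho^{-1}q$ is, then $\theta(q)>\theta(p)$. In particular, they are not both neighbors of $p$.
\end{lemma}

\begin{proof}
A relatively interior point of the facet between $p$ and $\rho q$ is strictly closer to each of these points than to its two rotated copies. So its angle to each of them is less than $\pi/3$, whence $\theta(q)+2\pi/3-\theta(p)<2\pi/3$. The other case is symmetric.
\end{proof}

\begin{lemma}
\label{lemma:translation}
Let $S$ be invariant under translation by $t\neq0$. If $q\ne p+t$ is a neighbor of $p$, then $\langle q-p,t\rangle<|t|^2$.
\end{lemma}

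\begin{proof}
For $\xi$ relatively interior to the common facet, add the inequalities $|\xi-p|^2<|\xi-p-t|^2$ and $|\xi-q|^2<|\xi-q+t|^2$.
\end{proof}

\section{The method in detail}

\subsection{Short words and minimal words}

Until Section~\ref{sec:N} we take $H=Q$. Call $w\in W$ \emph{short} if its length is 0, 2 or 4.

\begin{lemma}
\label{lemma:short}
There are $45$ short elements. From a state of type $c$ or $d$, exactly $23$ of them lead to a state of the same type.
\end{lemma}

\begin{proof}
There are 10 elements of length two. Of length four, 14 use all the letters, and five lie in each of the four copies of $S_4$. Their classes under symmetry are:
\[
\begin{array}{|l|cccccccc|}
\hline
w&01&02&0123&0213&0132&0130&0121&1210\\
\text{size of class}&8&2&8&2&4&4&8&8\\ \hline
c_0\cdot w&c_0&d_-&c_0&c_1&c_0&d_-&d_+&c_1\\
c_1\cdot w&d_-&d_+&d_+&c_0&c_1&d_+&c_0&d_+\\ \hline
\end{array}
\]
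Starting from a fixed state of type $c$, each entry accounts for half of its class. So 22 short elements lead to type $d$. By inversion and symmetry, 22 lead from a fixed state of type $d$ to type $c$. Words of even length cannot lead from these types to type $g$.
\end{proof}

The following closed path of twenty elements will be called the \emph{ring}:
\begin{align*}
1320&\st0 132\st1 1321\st2 321\st3 2321\st1 232\st0 2320\st2 230\\
&\st3 2030\st0 203\st1 2013\st3 201\st2 2012\st1 012\st0 1012\\
&\st2 101\st3 1013\st1 103\st0 1303\st3 130\st2 1320.
\end{align*}
Applied to a tetrahedron of state $c_1$, it gives a cycle of tetrahedra around it, with states $c_0,g_0,c_0,g_2,\dots$ (They follow a decagon of the Laves graph~\cite{Cox}, a fact we do not use.)

\begin{lemma}
\label{lemma:minimal}
$M(c_1,c_0)$ consists of the ten elements of length four in the ring. Up to symmetry and inversion, the other sets $M(a,b)$ with $a\ne b$ are
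\begin{align*}
M(c_1,g_1)&=\{1,2\}, & M(c_1,g_0)&=\{132,232,203,012,103\},\\
M(c_1,d_+)&=\{02,10,32\}, & M(d_+,d_-)&=\{03,10,21,32\},\\
M(d_+,g_0)&=\{3,120,121\}, & M(g_0,g_1)&=\{23,30,2101,2102\},\\
M(g_0,g_2)&=\{02,03,12,13\}.
\end{align*}
\end{lemma}

\begin{proof}
The listed words are minimal by inspection. To see that there are no others, we extend minimal words one letter at a time.

\emph{From $c_1$.} The words $12,21,30,03$ return to $c_1$, and the other six of length two end at $d_\pm$. Each of the six contains one of $1,2$ and one of $3,0$, so it cannot be continued to $g_1$ or $g_3$. Continuing to $g_0$ or $g_2$ gives the elements of length three in the ring. Appending 0 or 1 to $M(c_1,g_0)$ gives those of length four. Appending 2 or 3, the only reduced words are $1032,2032,1323,0123$, and they have the same end as their subwords $13,23,32,02$. The case of $g_2$ is symmetric. Each element of length four in the ring contains the two adjacent ones, which end at $g_0$ and $g_2$, so it cannot be continued.

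\emph{From $d_+$.} The words ending at type $c$ are now known by inversion. For the rest we use induction on the length. A minimal word to $g_0$, other than 3, avoids the letter 3 and lies in $M(d_+,c_0)\{0,1\}=\{12,13,30\}\{0,1\}$ or in $M(d_+,d_-)2$. This leaves 120 and 121. Up to a shift, a minimal word to $d_-$ lies in $M(d_+,g_0)2$, where only 32 is reduced.

\emph{From $g_0$.} It remains to reach $g_2$ and $g_1$. The possibilities are, respectively,
\begin{gather*}
\{0,1\}\{2,3\}\ \cup\ \{3,021,121\}1\ \cup\ \{2,130,030\}0,\\
\{231,232,302,210,301\}\{1,2\}\ \cup\ \{3,021,121\}0\ \cup\ \{2,130,030\}3.
\end{gather*}
Discard the non-reduced words and, in the second line, those that properly contain 23 or 30. Since $0210=2101$ and $1210=2102$, the listed ones remain.
\end{proof}

A \emph{block} is one of the words $01,23$, which have sign $+$, or $10,32$, which have sign $-$. Applied at the state $c_0$, it acts as a triad rotation about an edge. A \emph{sign word} is a product of blocks that use alternately the letters $\{0,1\}$ and $\{2,3\}$. The steps of the ring form the cyclic sign word
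\begin{equation}
\label{eq:ring}
01\;23\;10\;23\;01\;32\;10\;23\;10\;32,\qquad\text{with signs}\quad {+}{+}{-}{+}{+}{-}{-}{+}{-}{-}.
\end{equation}
Traversing the ring backwards gives the same cyclic sequence of signs.

\subsection{Tetrahedra of types $d$ and $g$}

\begin{proposition}
\label{prop:d}
$|I(d_+,d_+)|\le23$ and $|I(d_+,d_+)|+|I(d_+,d_-)|\le39$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:minimal}, a product is short unless its middle state is some $g_i$ and both of its factors have length three. At most $4\cdot2\cdot2=16$ such products end at $d_-$. Those ending at $d_+$ are, up to symmetry and inversion, $e$ and $120\cdot121=1012$, which are short. Now apply Lemma~\ref{lemma:short}.
\end{proof}

\begin{proposition}
\label{prop:g}
$|I(g_0,g_0)|+|I(g_0,g_2)|\le44$ and $\sum_{i}|I(g_0,g_i)|\le90$.
\end{proposition}

\begin{proof}
Take a sign word with $k$ blocks, the first of them $01$ or $10$, and delete its first and last letters. Call the result a \emph{$k$-word}. Let $L$ consist of:
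\begin{itemize}
\item $e$, $01$, $10$, the four 2-words and the eight 3-words;
\item the ten 4-words without three consecutive equal signs;
\item the ten paths of eight steps along the ring that start at state $g_0$, and the five elements leading from such a start to the opposite member of the ring.
\end{itemize}
Then $|L|\le15+10+15=40$. We go through the products from $g_0$ to $g_0$ or $g_2$, according to the middle state $m$.

For $m=c_0,g_0,g_2$ they are in the first item. For $m=c_1$ they join two members of the ring, so they are in $L$ by~\eqref{eq:ring}. For $m=d_+$, inserting $13\cdot13=e$ between the factors turns them into
\[
\{1,023,123\}\cdot\{1,320,321,3,102,103\}\subseteq L.
\]
For $m=g_1$ they are
\[
\{23,30,2101,2102\}\cdot\{32,03,30,01,1012,2012,1321,2321\}.
\]
Inserting $11$ or $22$ turns each into a product with $m=c_1$, except for the four elements $210\{12,21\}\{012,321\}$. Two of these are $01$ and $10$, so only two are new. The states $d_-$ and $g_3$ follow by applying $\sigma$, which preserves $L$. This gives at most 44 elements, of which at most 29 are not short.

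Now consider the products from $g_0$ to $g_1$ that are not short. Their middle state is $g_2$, $g_3$ or $d_\pm$. Since $M(g_2,g_1)=\{03,10,2123,3123\}$, those with $m=g_2$ are among the four elements $\{0,1\}\{23,32\}123$. Those with $m=d_+$ lie in
\[
\{021,121\}\{231,232\}=\{02,12\}\{2123,3123\},
\]
so they are not new. Inversion followed by the symmetry $(02)$ takes care of $g_3$ and $d_-$. Thus at most eight such elements end at $g_1$, and likewise at $g_3$. The total is at most $45+29+16=90$.
\end{proof}

\subsection{Tetrahedra of type $c$}

Let $t=(4,4,4)$. Applying the rule $y_i\mapsto y_{i-1}+y_{i+1}-y_i$ one finds
\begin{equation}
\label{eq:translates}
T\cdot01\,32\,10\,23=T+t,\qquad T\cdot01\,23\,10\,23\,01=T+(8,0,0).
\end{equation}
The signs of these words are ${+}{-}{-}{+}$ and ${+}{+}{-}{+}{+}$. The half-turn $\sigma$ preserves $T$, changes all signs, and reverses both vectors.

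Let $\mathcal A$ consist of the four images of $T\pm t$ under the non-trivial triad rotations about $v_0v_1$, together with the tetrahedra $T\cdot w$ where $w$ is a sign word that starts with $01$ or $10$ and has:
\begin{itemize}
\item one block or two blocks; or
\item three blocks, with signs in the cyclic list
\begin{equation}
\label{eq:six}
{+}{+}{-},\quad {+}{-}{-},\quad {+}{-}{+},\quad {-}{-}{+},\quad {-}{+}{+},\quad {-}{+}{-};
\end{equation}
\item or four blocks, with signs in the cyclic list
\begin{equation}
\label{eq:eight}
\begin{gathered}
{+}{+}{-}{+},\quad {+}{+}{-}{-},\quad {-}{+}{-}{-},\quad {-}{+}{+}{-},\\
{-}{-}{+}{-},\quad {-}{-}{+}{+},\quad {+}{-}{+}{+},\quad {+}{-}{-}{+}.
\end{gathered}
\end{equation}
\end{itemize}
In both lists, consecutive entries differ in one sign. Let $\mathcal A'$ be the image of $\mathcal A$ under the half-turn $(x,y,z)\mapsto(x,-y,4-z)$, which lies in $N$, preserves $T$ and induces $(02)(13)$.

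\begin{lemma}
\label{lemma:c}
If $w\in I(c_0,c_0)$, then $T\cdot w$ is $T$, or $T\pm(8,0,0)$, or a member of $\mathcal A\cup\mathcal A'$. Moreover, $|I(c_0,c_1)|=10$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:minimal}, appending the letters $0,3,0$ in turn maps each of the sets $M(c_1,g_1)$, $M(c_1,d_+)$, $M(c_1,g_0)$, $M(c_1,c_0)$ into the next. Appending the same letter to $u$ and $v$ does not change $uv^{-1}$. By symmetry it follows that $I(c_0,c_0)=M(c_0,c_1)M(c_1,c_0)$. So $w$ is a sign word of at most five blocks read along the ring.

The sequences of three and four consecutive signs in~\eqref{eq:ring} are those in~\eqref{eq:six} and~\eqref{eq:eight}. An element with five blocks can be read along either half of the ring. The two readings begin with different pairs of letters and have their signs in reverse order. Up to this reversal and a global change of sign, the sequences are ${+}{+}{-}{+}{+}$, ${+}{+}{-}{-}{+}$ and ${-}{+}{-}{-}{+}$. By~\eqref{eq:translates}, the first gives $T\pm(8,0,0)$. The other two are a block followed by ${+}{-}{-}{+}$, and give the rotated translates in $\mathcal A$ and $\mathcal A'$.

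Finally, all products from $c_0$ to $c_1$ have four letters. As no shorter word leads from $c_0$ to $c_1$, they lie in $M(c_0,c_1)$.
\end{proof}

\begin{proposition}
\label{prop:c}
Let $S$ be a finite union of $Q$-orbits off the walls, and let $p,q\in S\cap T$. If $S$ is invariant under the translations $(\pm4,\pm4,\pm4)$, then $p$ has at most $22$ neighbors in $Qq$ when $q\ne p$, and at most $26$ in $Qp$. Without this hypothesis, it has at most $34$ neighbors in $Qq$.
\end{proposition}

\begin{proof}
Call a tetrahedron of state $c_0$, or the word leading to it from $T$, \emph{active} if its point of $Qq$ is a neighbor of $p$. We first prove two exclusion rules.

\smallskip
(a) \emph{Let $u\beta v$ and $u\beta^{-1}v$ be sign words differing in the block $\beta$. Suppose that they have at most three blocks, or are consecutive in~\eqref{eq:eight}. Then they are not both active, unless $uv=e$ and $q=p$.}

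Let $\beta=ij$ and $Y=T\cdot u$, and let $\Omega\supset Y$ be the wedge bounded by the facets $i$ and $j$ of $Y$. Our two tetrahedra are the images of $T\cdot uv$ under the triad rotations about the edge of $\Omega$. By Lemma~\ref{lemma:rotation}, it suffices to show that $T$ and $Y\cdot v$ lie in $\Omega$.

If $u$ has at most two blocks, then $ui$ and $uj$ are reduced, which says that $T\subset\Omega$. Otherwise, up to symmetry, $u=01\,23\,10$. Then the vertices of $Y$ are, in order, $(8,-4,4)$, $(6,-2,2)$, $(4,-4,4)$, $(6,-2,6)$. In terms of the barycentric coordinates $p_0,\dots,p_3$ of $p$ in $T$, its last two barycentric coordinates with respect to $Y$ are
\begin{equation}
\label{eq:bary}
(4-x-y)/4=1-p_1\qquad\text{and}\qquad (y+z)/4=p_1+p_2.
\end{equation}
Both are positive, so again $T\subset\Omega$. Up to symmetry, $v^{-1}$ is also one of the words just considered, so $Y\cdot v\subset\Omega$.

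\smallskip
(b) \emph{The entries ${+}{+}{-}{+}$ and ${-}{-}{+}{-}$ of~\eqref{eq:eight} are not both active.}

The first is $Y\cdot23$ with $Y=T\cdot01\,23\,10$. The point of $Qq$ in $Y$ has the same barycentric coordinates $q_0,\dots,q_3$ as $q$ has in $T$. If both entries were active, Lemma~\ref{lemma:rotation} with~\eqref{eq:bary}, and the same argument transformed by $\sigma$, would give
\[
\frac{q_3}{q_2}<\frac{p_1+p_2}{1-p_1},\qquad \frac{q_2}{q_3}<\frac{p_0+p_3}{1-p_0}.
\]
But the product of the right sides is less than 1, since $p_1+p_2<1-p_0$ and $p_0+p_3<1-p_1$.

\smallskip
We now count active members of $\mathcal A$. The equality $uv=e$ occurs only for words with one block, and for the middle block of words with three. By (a), the numbers of active words with one, two and three blocks are at most $1,2,3$ if $q\ne p$, and at most $2,2,4$ if $q=p$. At most four entries of~\eqref{eq:eight} are active. If four are, they alternate, and by (b) they include ${+}{-}{-}{+}$ and ${-}{+}{+}{-}$, that is, both $T+t$ and $T-t$.

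Assume that $S$ is invariant under the translations. We claim that at most four tetrahedra are active among those of~\eqref{eq:eight} and the rotated copies of $T\pm t$ together. As $Q$ contains the translation by $2t$, the points of $Qq$ in $T\pm t$ are $q^*\pm t$ for some $q^*\in T$. If $q^*=p$, Lemma~\ref{lemma:translation} shows that no rotated copy is active. If $q^*\ne p$, say $\langle q^*-p,t\rangle\ge0$, it shows that neither $T+t$ nor its rotated copies are active. Then at most three entries of~\eqref{eq:eight} are active and, by Lemma~\ref{lemma:rotation}, at most one rotated copy of $T-t$. This proves the claim.

Thus $\mathcal A$ has at most 10 active members if $q\ne p$, and 12 if $q=p$. The same holds for $\mathcal A'$. If $q\ne p$, Lemma~\ref{lemma:translation} allows only one of $T\pm(8,0,0)$ to be active. If $q=p$, then $T$ is not active. By Theorem~\ref{thm:influence} and Lemma~\ref{lemma:c}, the totals are at most $20+2$ and $24+2$. Without the translations we simply add the eight rotated copies.
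\end{proof}

\subsection{The groups with $|G:Q|\le4$}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $G\ne N$]
These groups have at most 24 aspects. If $p$ lies on a triad axis, then $Gp$ is also an orbit of the subgroup of index three that sends vertical lines to vertical lines. This subgroup has at most 8 aspects, and Delone's bound gives 70.

Otherwise $Q$ acts freely on $Gp$. Choose a tetrahedron $Y$ containing $p$. If $p$ lies on a wall, choose it of type $g$, which is possible by Table~\ref{table:states}. In that case, write $Gp$ as a disjoint union of orbits $Q\gamma p$ with $\gamma\in G$, and perturb them $Q$-equivariantly, moving each $\gamma p$ into the interior of $\gamma Y$. No neighbor is lost. After conjugating $G$ by an element of $N$, we may assume that the state $a$ of $Y$ is $d_+$ or $g_0$, or that $Y=T$.

Only states in the $G/Q$-orbit of $a$ contain points. Each contains at most $k$ of the $Q$-orbits, where $k$ is the order of the stabilizer of $a$ in $G/Q$. We apply Theorem~\ref{thm:influence}, remembering that $p$ is not its own neighbor.

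\begin{itemize}
\item If $a=d_+$, then either only $d_+$ occurs or $k\le2$. Proposition~\ref{prop:d} gives the bounds $4\cdot23-1=91$ and $2\cdot39-1=77$.

\item If $a=g_0$, then either $k=1$, or $k=2$ and only $g_0$ and $g_2$ can occur. Proposition~\ref{prop:g} gives $90-1=89$ and $2\cdot44-1=87$.

\item If $a=c_0$, use Proposition~\ref{prop:c} for the orbits of state $c_0$, and the bound 10 of Lemma~\ref{lemma:c} for those of state $c_1$. This gives $2\cdot34=68$ if $|G:Q|\le2$, and $26+3\cdot22=92$ if $|G:Q|=4$.\qedhere
\end{itemize}
\end{proof}

\subsection{The group $N$}
\label{sec:N}

We add the planes $x,y,z\in2\Z$ to the tessellation. They cut each tetrahedron along its two mirror planes into four \emph{chambers}, one along each edge with consecutive labels. The chambers belong to a larger reflection group. It consists of the symmetries that permute labels by $\langle(02),(13)\rangle$, so it meets $N$ in a subgroup $H$ of index two.

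Take as base chamber the one of $T$ along $v_2v_3$. Its walls are the facets 0 and 1 of $T$ and the two mirrors $s$ and $r$, which induce $(02)$ and $(13)$. We have
\[
rs=sr,\qquad s1=1s,\qquad r0=0r,\qquad s0=2s,\qquad r1=3r.
\]
The group $H/Q$ permutes the four pairs of consecutive labels simply transitively. So each $H$-orbit of chambers contains exactly one $Q$-orbit of chambers along edges labeled $\{2,3\}$, and we name it by the state of their tetrahedra. Thus we have the same eight states. The letters 0 and 1, which we call \emph{digits}, act as in Table~\ref{table:states}. The letters $s$ and $r$ act as the symmetries $(02)$ and $(13)$; for instance,
\[
s:\quad c_0\leftrightarrow c_1,\quad d_+\leftrightarrow d_-,\quad g_0\leftrightarrow g_1,\quad g_2\leftrightarrow g_3.
\]
No letter fixes a state, so $H$ has no reflections. The symmetry $\sigma$ exchanges 0 with 1 and $r$ with $s$.

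\begin{lemma}
\label{lemma:digits}
A minimal element with at least three digits is one of the following:
\begin{enumerate}
\item $010$, from a state other than $c_0$ and $g_0$;
\item $s010$, $r010$, $0s01$ or $1r10$, from $c_0$ or $g_0$, ending at $g_2$ or $d_\pm$;
\item one of the elements in \textup{(2)}, traversed backwards.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a factor with exactly three digits. They are not all equal, since the word is reduced and $(0s)^4=(1r)^4=e$. By symmetry, assume that two are 0. Commute $r$ and $s$ towards the ends when possible. This leaves a factor $010$, $0s10$, $0s01$ or $10s0$. The word $010$ is not minimal from $c_0$ or $g_0$. If it is a proper factor, an adjacent letter must be $r$ or $s$, because $010=101$. So, apart from case (1), and up to symmetry and inversion, there is a factor in the first column below. The entries are proper subwords with the same end.
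\[
\begin{array}{|c|cccccccc|}
\hline
\text{from}&c_0&g_0&c_1&g_1&g_2&d_-&g_3&d_+\\ \hline
0s10&s0&s0&1&1&0&0&0s&0s\\
0s01& & &0&0&s0&s0&0s&0s\\
s010& & &s0&s0&1&1&0&0\\ \hline
\end{array}
\]
Only the four blank cases survive. They lead from $c_0$ to $g_2$ and from $g_0$ to $d_-$. In each of them all eight states are reached by subwords: by $e,0,s,s0,s1,s01$, one of $0s0$ and $s10$, and the whole word. So no letter can be appended. The same holds for the inverse words, with the subwords $e,0,1,s,10,10s$, one of $s0$ and $010$, and the whole word. So no letter can be prepended.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $G=N$]
Suppose first that $p$ has trivial stabilizer. After a perturbation, $p$ is interior to a chamber $C$, contained in a tetrahedron $Y$. All of $Np$ lies in tetrahedra of the type of $Y$. Each of them has four points for types $c$ and $d$, and two for type $g$. By Lemma~\ref{lemma:short}, the tetrahedra $Y\cdot w$ with $w$ short contain 91, 91 and 89 points other than $p$, respectively. Call these points \emph{near}.

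Let $q$ be a neighbor that is not near. By Theorem~\ref{thm:influence}, $q\in C\cdot u^{-1}v$ with $u$ and $v$ minimal from a common state. Moving $r$ and $s$ to the right and deleting them turns $u$ and $v$ into words $\bar u,\bar v\in W$, with one letter for each digit. The length of $\bar u^{-1}\bar v$ is the distance between the tetrahedra of $p$ and $q$. It is even, hence at least six. By Lemma~\ref{lemma:digits}, $u$ and $v$ have three digits each, and either both or neither are in case (2).

If neither is, then $\bar u,\bar v\in\{010,102,013\}$, and $\bar u^{-1}\bar v$ is short: the only case without an obvious cancellation is $201\cdot013=2103$. So both are in case (2), and $Y$ has type $d$ or $g$. The four words of that case become $212$, $030$, $021$, $130$. Any two of these can be written with the same first letter, except for the first two and the last two. Therefore $u^{-1}v$ is one of the three elements
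\[
010\,rs\,010,\qquad 10s0\,1r10,\qquad 01r1\,0s01.
\]
A chamber has at most two points of $Np$. So at most six neighbors are not near, and there are none such for type $c$.

On the other hand, some near points are not neighbors. Every vertex of $Y$ lies on a triad axis. For types $d$ and $g$ these are at least three different axes, since by Table~\ref{table:states} at most one edge of $Y$ lies on an axis. Rotating $Y$ about them gives six distinct tetrahedra $Y\cdot w$. Each $w$ has order three in a copy of $S_4$, so it is short. By Lemma~\ref{lemma:rotation}, for each of the three axes and each orbit point of $Y$ other than $p$, one of the two rotated copies is not a neighbor. The resulting bounds for the types $c$, $d$ and $g$ are
\[
91,\qquad 91+6-9=88,\qquad 89+6-3=92.
\]

Finally, suppose that $p$ has non-trivial stabilizer. We claim that every point $\xi$ is at distance less than $\sqrt8$ from $Np$. Since $N$ is transitive on the vertices of the tetrahedra, we may assume that $\xi$ and $p$ both lie in the Voronoi region of the origin in that lattice. This is the truncated octahedron whose vertices are the permutations of $(0,\pm1,\pm2)$. Its points have height at most $\sqrt3$, in absolute value, along the axis $x=y=z$, and distance less than $\sqrt5$ from that axis. Applying the inversion and the triad rotation to $p$, we can make the heights of $\xi$ and $p$ have the same sign, and their angles differ by at most $\pi/3$. Then $|\xi-p|^2<3+5$, as claimed.

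Hence all neighbors lie in the open ball of radius $4\sqrt2$ around $p$. The orbit consists of at most 48 translates of $8\Z^3$. Two of them, those through $p$ and $p+(4,4,4)$, have no point other than $p$ in this ball. Each of the others has at most two, because among any three points of $8\Z^3$ two are at distance at least $8\sqrt2$. So there are at most $2\cdot46=92$ neighbors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Math. 231, Springer, 2005.

\bibitem{BS1} D.~Bochi\c{s} and F.~Santos, On the number of facets of three-dimensional Dirichlet stereohedra I: Groups with reflections, \emph{Discrete Comput. Geom.} 25 (2001), 419--444.

\bibitem{BS2} D.~Bochi\c{s} and F.~Santos, On the number of facets of three-dimensional Dirichlet stereohedra II: Non-cubic groups, \emph{Beitr\"age Algebra Geom.} 47 (2006), 89--120.

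\bibitem{CDHT} J.~H.~Conway, O.~Delgado Friedrichs, D.~H.~Huson and W.~P.~Thurston, On three-dimensional space groups, \emph{Beitr\"age Algebra Geom.} 42 (2001), 475--507.

\bibitem{Cox} H.~S.~M.~Coxeter, On Laves' graph of girth ten, \emph{Canad. J. Math.} 7 (1955), 18--23.

\bibitem{Delone} B.~N.~Delone, Proof of the fundamental theorem in the theory of stereohedra, \emph{Dokl. Akad. Nauk SSSR} 138 (1961), 1270--1272.

\bibitem{Engel} P.~Engel, \"Uber Wirkungsbereichsteilungen von kubischer Symmetrie, \emph{Z. Kristallogr.} 154 (1981), 199--215.

\bibitem{GS} B.~Gr\"unbaum and G.~C.~Shephard, Tilings with congruent tiles, \emph{Bull. Amer. Math. Soc.} 3 (1980), 951--973.

\bibitem{Hum} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge Univ. Press, 1990.

\bibitem{SS3} P.~Sabariego and F.~Santos, On the number of facets of three-dimensional Dirichlet stereohedra III: Full cubic groups, \emph{Discrete Comput. Geom.} 40 (2008), 159--189; arXiv:math/0608039.

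\bibitem{SS4} P.~Sabariego and F.~Santos, On the number of facets of three-dimensional Dirichlet stereohedra IV: Quarter cubic groups, \emph{Beitr\"age Algebra Geom.} 52 (2011), 237--263; arXiv:0708.2114.

\bibitem{Schmitt} M.~W.~Schmitt, \emph{On Space Groups and Dirichlet--Voronoi Stereohedra}, Dissertation, Freie Universit\"at Berlin, 2016.

\end{thebibliography}

\end{document}
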